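\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\of}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\ltkappa}{{<}\kappa}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ord}{Ord}

\title[Closed forcing destroys $\Sigma_3$-extendibility]{Closed forcing destroys $\Sigma_3$-extendibility:\\ a proof without geology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
After nontrivial strategically $\ltkappa$-closed forcing, $\kappa$ is not $\Sigma_3$-extendible to any target above the rank of the forcing. Bagaria, Hamkins, Tsaprounis and Usuba proved this for $\kappa$ that are $\Sigma_2$-extendible to such a target in the ground model, and concluded that superstrong, huge, extendible, uplifting and many other large cardinals cannot be Laver indestructible. We give a short proof from the basic facts of forcing, using neither the definability of grounds nor the approximation property. The proof also has no need of the assumption on the ground model, and so it answers a question of those authors.
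\end{abstract}

\maketitle

\section{Introduction}

\noindent
Laver~\cite{Lav78} showed that a supercompact cardinal $\kappa$ can be prepared so as to survive all further $\ltkappa$-directed closed forcing, and related preparations have since been found for strong cardinals~\cite{GS89} and for many other notions~\cite{Ham00}. Bagaria, Hamkins, Tsaprounis and Usuba~\cite{BHTU} discovered a barrier to such results. Following them, call a cardinal $\kappa$ \emph{$\Sigma_n$-extendible with target $\theta$} if $\kappa<\theta$ and $V_\kappa\prec_n V_\theta$, where $\prec_n$ denotes $\Sigma_n$-elementarity. They proved that no property implying $\Sigma_3$-extendibility can be made indestructible. For recent encounters with this barrier, see~\cite{Gol21} and~\cite[\S5]{Zha26}.

The purpose of this article is to give an elementary proof of their theorem.

\begin{maintheorem}\label{Theorem.List}
No cardinal $\kappa$ is Laver indestructible for any of the following properties:
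\begin{enumerate}
\item superstrong;
\item almost huge, huge, superhuge or rank-into-rank;
\item extendible, $1$-extendible or $0$-extendible;
\item uplifting, pseudo-uplifting, strongly uplifting, weakly superstrong or superstrongly unfoldable;
\item $\Sigma_n$-correct or $\Sigma_n$-reflecting, where $n\geq3$;
\item $\Sigma_3$-extendible.
\end{enumerate}
Moreover, after any nontrivial strategically $\ltkappa$-closed forcing $\Q\in V_\theta$, all of these properties fail of $\kappa$ for all targets $\theta$ or larger.
\end{maintheorem}

The properties are recalled at the end of section~\ref{Section.Background}. Each of them implies the last, and so everything rests on the following statement.

\begin{maintheorem}\label{Theorem.Sigma3}
Let $\kappa$ be an infinite cardinal and $\theta>\kappa$. If $\Q\in V_\theta$ is nontrivial and strategically $\ltkappa$-closed and $G\of\Q$ is $V$-generic, then
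$$V[G]_\kappa\not\prec_3 V[G]_\theta.$$
\end{maintheorem}

This is main theorem~2 of~\cite{BHTU} with one hypothesis deleted, namely that $\kappa$ is $\Sigma_2$-extendible in $V$ with a target above the rank of $\Q$. Whether it could be deleted was left open there (see section~\ref{Section.Consequences}).

The original proof belongs to set-theoretic geology. It reflects the assertion that the universe is a forcing extension of one of its grounds, and then compares the grounds that a single parameter defines in two different models. For this it calls on the uniform definability of grounds~\cite{Lav07,FHR15}, on Hamkins's uniqueness theorem for models with the approximation and cover properties, in a version for the weak theory $\mathrm{ZFC}_\delta$~\cite{Rei07}, and on his approximation lemma for two-step iterations~\cite{Ham03}. A second argument in~\cite[\S4]{BHTU}, for Cohen forcing and its relatives, uses the same tools. We know of no other earlier proof.

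We keep the idea of reflecting a $\Sigma_3$ consequence of the forcing, but the consequence we reflect is combinatorial. It says that for some $\delta$, every set of ordinals is a union of fewer than $\delta$ many \emph{$\delta$-thin} sets. If $\delta$ is above the size of the forcing, then every old set is $\delta$-thin, and the statement holds (lemma~\ref{Lemma.Old}). If $\delta$ is well below the closure of the forcing, then every $\delta$-thin set is old, and the statement fails (lemma~\ref{Lemma.New}). So there is a witness $\delta$ below $\theta$, but none below $\kappa$. Both lemmas are proved directly, and they concern only the given extension $V\of V[G]$. No other ground, iteration or weak set theory appears.

Although we use none of the geological theorems, we do borrow devices from that literature. The diagonalization in lemma~\ref{Lemma.Old} is adapted from Mitchell's proof of the approximation lemma (\cite{Mit06}; see also~\cite[lemma~12]{HJ10}), and its conclusion is akin to the results of~\cite{GrS98,VW98} on perfect sets of ground-model reals. The tree of conditions in lemma~\ref{Lemma.New} is of the kind used by Silver~\cite{Sil71} and in the key lemma of Hamkins~\cite{Ham98}. Interleaving covers to obtain a common set, and then passing to its order type, is a device of Hamkins~\cite{Ham03}.

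\section{Some combinatorial background and definitions}\label{Section.Background}

Fix an infinite regular cardinal $\delta$, and write $\rho=2^{<\delta}$. A \emph{decision tree} is a function $T:{}^{<\delta}2\to\Ord$. Think of the node $s$ as asking whether the ordinal $T(s)$ belongs to a given set. A set $a$ of ordinals \emph{follows} the branch $b\in{}^\delta2$ through $T$ if $b$ records its answers, that is, if
$$T(b\restrict\alpha)\in a\iff b(\alpha)=1\qquad\text{for all }\alpha<\delta.$$
A family of sets \emph{shatters} $T$ if every $b\in{}^\delta2$ is followed by some member of the family. (For trees of finite height, this is the notion behind the Littlestone dimension~\cite{Lit88}.)

A \emph{$\delta$-club} on an ordinal $\gamma$ is a $\of$-cofinal family $C\of[\gamma]^{\leq\rho}$ that is closed under unions of weakly increasing $\delta$-sequences. For $A,x\of\gamma$, let $\pi_x$ be the isomorphism of $x$ with its order type, and call $A_x=\pi_x[A\cap x]$ the \emph{pattern} of $A$ on $x$.

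\begin{definition}
A set $A\of\gamma$ is \emph{$\delta$-thin} in $\gamma$ if there is a $\delta$-club $C$ on $\gamma$ such that $\set{A_x\mid x\in C}$ shatters no decision tree. Let $\Phi(\delta,\gamma)$ be the assertion that $\delta$ is an infinite regular cardinal and every subset of $\gamma$ is a union of fewer than $\delta$ sets that are $\delta$-thin in $\gamma$.
\end{definition}

Our forcing terminology is that of~\cite{BHTU}. Of \emph{nontriviality} we use only that the generic filter is not in $V$. Consider the game in which two players alternately choose the terms of a descending $\kappa$-sequence in $\Q$, with player II moving at limit stages. The forcing $\Q$ is \emph{strategically $\ltkappa$-closed} if II has a strategy that never leaves her without a move. Such forcing adds no new sequences of ground-model sets of length less than $\kappa$. A cardinal $\kappa$ is \emph{Laver indestructible} for a property if it has the property in every extension by $\ltkappa$-directed closed forcing.

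We shall use the following standard observation.

\begin{lemma}\label{Lemma.Beth}
If an infinite cardinal $\kappa$ is $\Sigma_2$-extendible with target $\theta$, then $\kappa$ and $\theta$ are $\beth$-fixed points.
\end{lemma}

\begin{proof}
The existence of $\omega$ reflects, so $\kappa>\omega$. If $|V_\alpha|\geq\kappa$ for some $\alpha<\kappa$, then $V_\kappa$ contains a well-order of type $\kappa$, which is isomorphic to an ordinal in $V_\theta$ but not in $V_\kappa$. Hence $\kappa=\beth_\kappa$. So $V_\kappa$ satisfies the $\Pi_2$ assertion that there is no largest ordinal and every set is equinumerous with an ordinal. Then so does $V_\theta$, which gives $\theta=\beth_\theta$.
\end{proof}

The remaining definitions are needed only for main theorem~\ref{Theorem.List}. Several of them ask that $\kappa$ be the critical point of an elementary embedding $j$ between transitive sets or classes, and then the target is $j(\kappa)$. For \emph{superstrong}, \emph{almost huge} and \emph{huge} cardinals we require $j:V\to M$ with $V_{j(\kappa)}\of M$, with $M^{<j(\kappa)}\of M$ and with $M^{j(\kappa)}\of M$, respectively. For \emph{rank-into-rank} cardinals we require $j:V_\lambda\to V_\lambda$, and for \emph{$\eta$-extendible} cardinals, where $\eta\geq1$, we require $j:V_{\kappa+\eta}\to V_\zeta$; \emph{extendible} means $\eta$-extendible for all $\eta$. An inaccessible $\kappa$ is \emph{weakly superstrong} if each transitive $M$ of size $\kappa$ with $\kappa\in M$ and $M^{<\kappa}\of M$ admits such a $j:M\to N$ with $V_{j(\kappa)}\of N$. \emph{Superhuge} and \emph{superstrongly unfoldable} mean huge and weakly superstrong, respectively, with arbitrarily large targets.

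An inaccessible $\kappa$ is \emph{$0$-extendible} with target $\theta>\kappa$ if $V_\kappa\prec V_\theta$. It is \emph{pseudo-uplifting} if it has arbitrarily large such targets, \emph{uplifting} if it has arbitrarily large inaccessible ones, and \emph{strongly uplifting} if each structure $\langle V_\kappa,\in,A\rangle$ with $A\of\kappa$ has elementary extensions $\langle V_\theta,\in,A^*\rangle$ for arbitrarily large $\theta$. Lastly, $\kappa$ is \emph{$\Sigma_n$-correct} if $V_\kappa\prec_nV$, and \emph{$\Sigma_n$-reflecting} if it is also inaccessible. Here the targets are the larger $\Sigma_n$-correct cardinals, and statements about these two notions are schemes in $n$.

\section{Proving the two main theorems}\label{Section.Proof}

We examine thinness in a forcing extension, first for large $\delta$ and then for small $\delta$. Checks on names for ground-model objects are omitted.

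\begin{lemma}\label{Lemma.Old}
Let $G\of\Q$ be $V$-generic with $G\notin V$, let $\delta>|\Q|$ be regular in $V$, and let $\gamma$ be any ordinal. Then in $V[G]$ every $A\in P(\gamma)^V$ is $\delta$-thin in $\gamma$, and $\Phi(\delta,\gamma)$ holds.
\end{lemma}

\begin{proof}
The cardinal $\delta$ remains regular in $V[G]$. A set $B\of\gamma$ with name $\dot B$ is the union of the ground-model sets $\set{\xi<\gamma\mid p\forces\xi\in\dot B}$ for $p\in G$, so the second claim follows from the first.

In $V[G]$, let $\rho=2^{<\delta}$ and $C=[\gamma]^{\leq\rho}\cap P(\gamma)^V$. This family is cofinal, because a name for a function from $\rho$ to $\gamma$ has at most $\rho\cdot|\Q|=\rho$ possible values. To see that it is closed, let $x$ be the union of a weakly increasing sequence $\langle x_\alpha\mid\alpha<\delta\rangle$ from $C$, and let $\dot x$ name $x$. Each inclusion $x_\alpha\of\dot x$ is forced by some $p\in G$. A single $p$ works for unboundedly many $\alpha$, and then $x=\set{\xi<\gamma\mid p\forces\xi\in\dot x}\in V$. Thus $C$ is a $\delta$-club.

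If $A\in V$ and $x\in C$, then $A_x\in V$. It therefore suffices to show that each decision tree $T\in V[G]$ has a branch in $V[G]$ that no set in $V$ follows. Fix a condition in $G$ forcing that $\dot T$ is a decision tree and that $\dot G\notin V$. List the conditions below it as $\langle p_\alpha\mid\alpha<\delta\rangle$, with repetitions, and note that each has two incompatible extensions.

Working in $V$, we choose conditions $u_\alpha$ by recursion, and let $\dot b$ name the branch given by
$$\dot b(\alpha)=1\iff u_\alpha\in\dot G.$$
At stage $\alpha$ the earlier choices already provide a name for $\dot b\restrict\alpha$. Extend $p_\alpha$ to a condition forcing $\dot T(\dot b\restrict\alpha)=\xi_\alpha$ for some ordinal $\xi_\alpha$, and let $u_\alpha$ and $v_\alpha$ be incompatible extensions of that condition.

If a set $a\in V$ followed $\dot b_G$ through $T$, then some $p_\alpha$ would force this. Since $u_\alpha$ forces $\dot b(\alpha)=1$, we would have $\xi_\alpha\in a$. Since $v_\alpha$ forces $\dot b(\alpha)=0$, we would also have $\xi_\alpha\notin a$.
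\end{proof}

\begin{lemma}\label{Lemma.New}
Let $G\of\Q$ be $V$-generic, where $\Q$ is strategically $\ltkappa$-closed, and suppose that in $V[G]$ the cardinal $\delta$ is regular and $2^{2^{<\delta}}<\kappa$. Then every set that $V[G]$ regards as $\delta$-thin in an ordinal $\gamma$ belongs to $V$. Hence $\Phi(\delta,\gamma)$ fails in $V[G]$ if $\gamma$ has a new subset.
\end{lemma}

\begin{proof}
A union of fewer than $\delta$ ground-model sets is in $V$, so again the second claim follows from the first. Note that the forcing does not change ${}^{\leq\delta}2$, the cardinal $\rho=2^{<\delta}$, or $[\gamma]^{\leq\rho}$.

Let $A\of\gamma$ be in $V[G]\setminus V$, and let $C\in V[G]$ be any $\delta$-club on $\gamma$. We must show that $R=\set{A_x\mid x\in C}$ shatters a decision tree. The members of $R$ are bounded subsets of $\rho^+$, so they lie in $V$ and there are at most $2^\rho<\kappa$ of them. Therefore $R\in V$. Fix a condition $q_\emptyset$ forcing that $\dot A$ is a new subset of $\gamma$, that $\dot C$ is a $\delta$-club on $\gamma$, and that $\dot A_x\in R$ for all $x\in\dot C$.

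Work in $V$, with a fixed winning strategy for player II. By recursion on the length of $s$ we choose conditions $q_s$ for $s\in{}^{\leq\delta}2$, together with sets $y_s\in[\gamma]^{\leq\rho}$ and ordinals $\xi_s<\gamma$ for $s\in{}^{<\delta}2$. Along each branch, the conditions after $q_\emptyset$ will be the moves of II in a play according to her strategy, and so the strategy supplies $q_s$ when $s$ has limit length. Suppose that we have $q_s$, where $s$ has length $\alpha<\delta$. The set
$$x_\alpha=\bigcup\set{y_t\cup\{\xi_t\}\mid t\in{}^{<\alpha}2}$$
has size at most $\rho$, so there are $r\leq q_s$ and $y_s\supseteq x_\alpha$ with $r\forces y_s\in\dot C$. Since $\dot A$ is forced to be new, there is $\xi_s<\gamma$ such that $r$ does not decide whether $\xi_s\in\dot A$. Player I can thus continue the play below $r$ by deciding this in either way. The two replies of II are conditions
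$$q_{s^\frown0}\forces\xi_s\notin\dot A\qquad\text{and}\qquad q_{s^\frown1}\forces\xi_s\in\dot A.$$

Let $x=\bigcup_{\alpha<\delta}x_\alpha$, and define a decision tree by $T(s)=\pi_x(\xi_s)$. Consider any $b\in{}^\delta2$. Since $x_\alpha\of y_{b\restrict\alpha}\of x_{\alpha+1}$, the sets $y_{b\restrict\alpha}$ increase to $x$. So $q_b$ forces that $x\in\dot C$, and hence that $\dot A_x\in R$. By construction it also forces that $\dot A_x$ follows $b$ through $T$. Thus $q_b$ forces that some member of $R$ follows $b$ through $T$. This is a bounded statement about objects of $V$, and so it is true. As $V[G]$ has no new branches $b$, the family $R$ shatters $T$ in $V[G]$.
\end{proof}

\begin{proof}[Proof of main theorem~\ref{Theorem.Sigma3}]
Work in $V[G]$, and suppose that $V[G]_\kappa\prec_3V[G]_\theta$. By lemma~\ref{Lemma.Beth}, both $\kappa$ and $\theta$ are $\beth$-fixed points.

A decision tree shattered by subsets of $\gamma$ takes its values in $\gamma$. Consequently $\Phi(\delta,\gamma)$ refers only to objects of rank below $\max(\delta,\gamma)+\omega$, and it is absolute to $V[G]_\beta$ for every limit ordinal $\beta>\delta,\gamma$. Let $\Psi(\delta)$ be the formula
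\begin{quote}
``$\delta$ is an ordinal, and every rank initial segment $Z$ of the universe of limit height above $\delta$ satisfies $\forall\gamma\,\Phi(\delta,\gamma)$.''
\end{quote}
Being such a segment is a $\Pi_1$ property of $Z$, whose only unbounded quantifier says that $Z$ contains all subsets of its members. So $\Psi$ is $\Pi_2$, and for $\delta<\theta$ we have
$$V[G]_\theta\models\Psi(\delta)\iff\Phi(\delta,\gamma)\text{ holds for all }\gamma<\theta.$$

Let $\mu=|\Q|^V$. Since $\Q\in V[G]_\theta$ and $\theta$ is a $\beth$-fixed point, $\mu^+<\theta$. Lemma~\ref{Lemma.Old} gives $V[G]_\theta\models\Psi(\mu^+)$. By $\Sigma_3$-elementarity, $V[G]_\theta\models\Psi(\delta)$ for some $\delta<\kappa$, and in particular $\Phi(\delta,\mu)$ holds. But $\kappa$ is a strong limit cardinal and $G$ is coded by a new subset of $\mu$, so this contradicts lemma~\ref{Lemma.New}.
\end{proof}

In the formulation of~\cite{BHTU}, one has $\Q\in V_\eta$ and $\theta\geq\eta$, and $\kappa$ is $\Sigma_2$-extendible in $V$ with a target $\lambda\geq\eta$. Then $\kappa$ is a $\beth$-fixed point of $V$, so $\Q$ adds no sets of rank below $\kappa$. Since $G$ is new, it follows that $\eta>\kappa$. Main theorem~\ref{Theorem.Sigma3} now yields the conclusion exactly as stated there, $V_\kappa=V[G]_\kappa\not\prec_3V[G]_\theta$.

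\begin{proof}[Proof of main theorem~\ref{Theorem.List}]
As in~\cite{BHTU}, we check that each listed property implies $\Sigma_3$-extendibility with the same target. For the properties defined by embeddings, $j$ fixes $V_\kappa$ pointwise and $j(V_\kappa)=V_{j(\kappa)}$, so that $V_\kappa\prec V_{j(\kappa)}$. (In the huge and almost huge cases, $V_{j(\kappa)}\of M$ by induction on rank, since $j(\kappa)$ is inaccessible in $M$. In the weakly superstrong case, use some $M\prec H_{\kappa^+}$ with $V_\kappa\in M$.) For the other properties the implication is immediate. The last sentence of the theorem therefore follows from main theorem~\ref{Theorem.Sigma3}.

For the first, force with $\Add(\kappa^+,1)$, which is nontrivial, is $\ltkappa$-directed closed, and has rank less than $\kappa^{++}$. By lemma~\ref{Lemma.Beth}, any target for $\kappa$ in the extension would exceed this rank. So $\kappa$ has none of the properties there.
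\end{proof}

\section{Consequences and limitations}\label{Section.Consequences}

Question~7 of~\cite{BHTU} concerns a cardinal $\kappa$ that is $\Sigma_3$-extendible with target $\theta$ after strategically $\ltkappa$-closed forcing $\Q\in V_\theta$. It asks whether $\kappa$ must have been $\Sigma_2$-extendible in $V$ with a target above the rank of $\Q$. The answer is yes, because by main theorem~\ref{Theorem.Sigma3} the extension is $V$ itself. Likewise, theorem~8 of that paper holds without its assumptions that $\Q$ is almost homogeneous and $\Q\cong\Q\times\Q$.

Since $\Phi$ does not mention a ground model, the two lemmas can also be applied to different grounds of one universe.

\begin{corollary}
Let $M[G]=N[H]$ be a proper forcing extension of each of two transitive models $M$ and $N$ of $\mathrm{ZFC}$, by $G\of\Q\in M$ and $H\of\P\in N$ respectively. If $\Q$ is strategically $\ltkappa$-closed in $M$, then $\kappa\leq2^{2^{|\P|}}$ in the common extension.
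\end{corollary}

\begin{proof}
Let $\delta=|\P|^+$, which is the same in $N$ and $N[H]$. By lemma~\ref{Lemma.Old} over $N$, the extension satisfies $\Phi(\delta,\gamma)$ for all $\gamma$. By lemma~\ref{Lemma.New} over $M$, it cannot satisfy $2^{2^{<\delta}}<\kappa$.
\end{proof}

For almost homogeneous $\Q\cong\Q\times\Q$, the sharper bound $(2^{|\P|})^N$ is given by \cite[lemma~11.1]{BHTU}. Our argument does not settle the remaining part of question~10 of that paper, whether one universe can arise by adding a Cohen subset to each of two different cardinals over two grounds.

Finally, as observed in~\cite[\S4]{BHTU}, large cardinals provide counterexamples to main theorem~\ref{Theorem.Sigma3} if $\Sigma_3$ is lowered to $\Sigma_2$, or if strategic closure is weakened to distributivity. In our proof the one use of closure beyond distributivity is the construction of the conditions $q_s$, and this involves only plays of length $\delta+1$ for a single $\delta<\kappa$. The theorem therefore remains true if player II merely has a separate strategy for each length below $\kappa$.

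\end{document}
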